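\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\D}{d}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[On the periods of the Hulek--Verrill attractor]{On the periods of the Hulek--Verrill attractor at $\varphi=-1/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=q-2q^2+8q^3+\cdots$ be the newform 14.4.a.a, of weight 4 and level 14. Using Wick rotations for 5-step random walks, followed by a passage to the Shimura curve of discriminant 14, we prove that $\int_0^\infty J_0(\sqrt7t)I_0(t)[K_0(t)]^4t\D t=L(f,3)$ and $\int_0^\infty J_0(\sqrt7t)[I_0(t)]^2[K_0(t)]^3t\D t=\frac12L(f,2)$. We thereby settle the conjecture of Candelas, de la Ossa, Elmi and van Straten that expresses the periods of the holomorphic 3-form on the Hulek--Verrill threefold at $\varphi=-1/7$ through critical $L$-values.
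\end{abstract}
\maketitle

\section{Introduction}
Let $p_n(x)$ be Kluyver's density for the distance covered by $n$ unit steps in uniformly random directions in the plane, and let $W_n(2k)=\int_0^nx^{2k}p_n(x)\D x$. The series
\[
\varpi_0(\varphi)=\sum_{k=0}^\infty W_5(2k)\varphi^k=1+5\varphi+45\varphi^2+545\varphi^3+\cdots
\]
is the fundamental period of the Calabi--Yau threefolds
\[
(X_1+\dots+X_5)(X_1^{-1}+\dots+X_5^{-1})=1/\varphi
\]
of Hulek and Verrill \cite{HV}. It solves a Picard--Fuchs equation of order 4, known as AESZ 34. For $\varphi=-1/y^2<0$, a basis of solutions is $y^2M_0(y),\dots,y^2M_3(y)$ (see Lemma~\ref{lm:mon}), where
\begin{equation}\label{eq:M}
M_k(y):=\int_0^\infty K_0(yt)[J_0(t)]^{5-k}[Y_0(t)]^kt\D t .
\end{equation}
In particular, $M_0(y)=\int_0^5p_5(x)(x^2+y^2)^{-1}\D x=\varpi_0(-1/y^2)/y^2$.

In 2019, Candelas, de la Ossa, Elmi and van Straten \cite{CDES} found that $\varphi=-1/7$ behaves as an \textit{attractor point of rank two}, at which the rational Hodge structure splits. They attached to this point the newform \cite[14.4.a.a]{LMFDB}
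\begin{equation}\label{eq:f}
f=\sum_{n=1}^\infty a_nq^n=q-2q^2+8q^3+4q^4-14q^5-16q^6-7q^7+\cdots,
\end{equation}
and matched the periods numerically with critical values of $L(f,s)$. In the basis \eqref{eq:M}, their conjecture reads
\begin{equation}\label{eq:conj}
M_0(\sqrt7)\overset?=M_2(\sqrt7)\overset?=\frac{L(f,2)}{\pi^2},\qquad
M_1(\sqrt7)\overset?=\frac59M_3(\sqrt7)\overset?=-\frac{5L(f,1)}{14\pi}.
\end{equation}
These evaluations underlie their formula for the area of a black hole horizon in terms of $L$-values. Yang \cite{Yang} has related them to Deligne's conjecture.

Part of this picture has been confirmed recently. Dummigan \cite{Dum} has identified the composition factors of the Galois representation. The splitting of the Hodge structure has been proved by Xiao--Wu \cite{XW} and in \cite{HP}. The splitting accounts for two linear relations among the four periods. It does not evaluate any of them, even in combination with modularity, because an isomorphism of Galois representations is not known to yield an equality of periods in this weight. One would normally look for an algebraic correspondence with a modular motive (cf.~\cite{BKSZ,CT}). We know of no such correspondence here, and of no earlier proof of the $L$-value identities in \eqref{eq:conj}.

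In this paper we prove \eqref{eq:conj}. Our point of departure is Zhou's treatment of $p_5(x)$ in \cite{Zhou}: a \textit{Wick rotation} exchanges random walk integrals with Feynman diagrams, and unwanted terms are cancelled by integrals that vanish when the contour is closed upwards. At $\varphi=1$, this leads to $L$-values of level 6 \cite{ZhouWEF}. At $\varphi=-1/7$, the level 14 is not visible in the integrand, and it will come from a quaternion algebra.

In \S\ref{sec:Wick}, we use Wick rotations to control the monodromy of the $M_k$ and to obtain the two linear relations in explicit form.

In \S\ref{sec:ell}, we rewrite $M_0(y)$ and $M_1(y)$ as integrals over products of two elliptic integrals. This is the main new step. Two singular fibres of the underlying elliptic surface merge when $y^2=7$.

In \S\ref{sec:Shimura}, we deduce that $M_0(\sqrt7)$ and $M_1(\sqrt7)$ are integrals of an automorphic form along two closed geodesics on the Shimura curve of discriminant 14. The general strategy of integrating K3 periods over a modular base appears in \cite{ZhouWEF,BKSZ,BGK}. The elliptic surface that we meet is of type $I_7I_1I_1\mathit{III}$ in Herfurtner's list \cite{Her}. Its link to an arithmetic Lam\'e equation is an instance of Halphen's transform \cite{Chud,Reiter}, and Scholl \cite{Scholl} found a form of level 14 in the cohomology of the associated noncongruence subgroup.

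In \S\ref{sec:L}, we compute four twisted central values of $f$. In \S\ref{sec:end}, we insert them into Waldspurger's formula, and arrive at \eqref{eq:conj} in Theorem~\ref{thm:main}. No step relies on numerical approximation.

\section{Wick rotations and linear relations}\label{sec:Wick}
We abbreviate $J_0(t),Y_0(t),I_0(t),K_0(t)$ to $J,Y,I,K$, and put $H=J+iY$. For $\R r>0$, let $g_k(r)=\int_0^\infty K_0(rt)J^{4-k}Y^kt\D t$.

\begin{lemma}[Wick rotations]\label{lm:Wick}
For $r,y>0$, we have
\begin{align}
\int_0^\infty J_0(rt)IK^3t\D t&=\frac{\pi^2}4[3g_2(r)-g_0(r)],\label{eq:W1}\\
\int_0^\infty J_0(yt)I^2K^3t\D t&=\frac{\pi^2}4[3M_2(y)-M_0(y)],\label{eq:W2}\\
\int_0^\infty J_0(yt)IK^4t\D t&=\frac{\pi^3}2[M_1(y)-M_3(y)].\label{eq:W3}
\end{align}
\end{lemma}
\begin{proof}
If $0\le a<b$, then $K_0(rt)J^aH^b$ decays exponentially in the closed first quadrant. Rotating the path to the imaginary axis gives
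\[
\int_0^\infty K_0(rt)J^aH^bt\D t=\frac\pi2\Bigl(\frac2{\pi i}\Bigr)^b\int_0^\infty[Y_0(rt)+iJ_0(rt)]I^aK^bt\D t.
\]
Take real parts for $(a,b)=(1,3),(2,3)$, and imaginary parts for $(a,b)=(1,4)$.
\end{proof}

\begin{lemma}[Monodromy]\label{lm:mon}
As functions of $s=-y^2$, the moments $M_0,\dots,M_3$ lie in the span of the analytic continuations of $M_0$. As $y\to\infty$, each $y^2M_k(y)$ is a polynomial of exact degree $k$ in $\log y$, up to $o(1)$. In particular,
\begin{equation}\label{eq:asy}
y^2M_0=1+O(y^{-2}),\qquad y^2M_1=-\frac2\pi\log y+o(1).
\end{equation}
\end{lemma}
\begin{proof}
The asymptotic statements follow from rescaling $t$ by $1/y$ in \eqref{eq:M}. Put $N_k(x)=\int_0^\infty K_0(xt)I^{5-k}K^kt\D t$ for $x>5$. By Wick rotation, its continuation to $x=iy$ is $-(\pi i/2)^k\int_0^\infty K_0(yt)J^{5-k}H^kt\D t$. So it suffices to treat $N_0,\dots,N_3$, with $s=x^2$.

In $N_0$, split $I^5$ into $I^5-(I+iK/\pi)^5$ and $(I+iK/\pi)^5=[iK_0(te^{\pi i})/\pi]^5$. The first part gives an integral that converges for $\R x>3$. In the second part, we turn the path through the angle $-\pi$ while $x$ passes above $5$. This produces $(i/\pi)^5\int_0^\infty[K_0(xt)+\pi iI_0(xt)]K^5t\D t$. Hence
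\[
\I N_0(x+i0)=-\frac5{\pi^3}[\pi^2N_1(x)-2N_3(x)],\qquad3<x<5,
\]
and $\pi^2N_1-2N_3$ belongs to the span in question. A loop around $s=\infty$ replaces $K$ by $K+\pi iI$ in the definition of $N_k$. Repeated differences under this operation then generate $N_0,\dots,N_3$.
\end{proof}

The next theorem is an explicit form of the known splitting \cite{XW,HP}. We include a short derivation.

\begin{theorem}[Two sum rules]\label{thm:lin}
At $y=\sqrt7$, we have $M_2=M_0$ and $5M_3=9M_1$.
\end{theorem}
\begin{proof}
Write $g^*(r)=8r^{-2}g(8/r)$. We have $g_0(r)=\sum_k(-1)^kW_4(2k)r^{-2k-2}$ for $r>4$, and $\int_0^\infty IK^3t^{2k+1}\D t=\frac{\pi^2}{16}(k!/4^k)^2W_4(2k)$ by \cite{BBBG}. Thus \eqref{eq:W1} and analytic continuation give
\begin{equation}\label{eq:rec}
g_0^*=\tfrac12(3g_2-g_0).
\end{equation}

Let $r_\pm=\sqrt7\pm i$ and $\Delta(r)=(r^2-r_+^2)(r^2-r_-^2)=r^4-12r^2+64$. Cut the right half-plane along the arcs of $|r|=\sqrt8$ that join $r_\pm$ to the imaginary axis, and take $\sqrt\Delta>0$ on the real axis. Set $\Lambda_\pm[g]=\int_{r_\pm}^\infty g(r)2r\D r/\sqrt\Delta$. The classical formula $K_0(a)K_0(b)=\int_0^\infty K_0(\sqrt{a^2+b^2+2ab\cosh u})\D u$, continued to $(a,b)=(\sqrt7t,\pm it)$, yields
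\[
\Lambda_\pm[g_k]=\mp\frac{\pi i}2(M_k\mp iM_{k+1}).
\]
The map $r\mapsto8/r$ preserves the cut half-plane and exchanges $r_\pm$. It turns $\Lambda_-[g_0]$ into $\int_0^{r_+}g_0^*\,2r\D r/\sqrt\Delta$. Therefore,
\[
\Lambda_-[g_0]+\Lambda_+[g_0^*]=\int_0^\infty g_0^*\frac{2r\D r}{\sqrt\Delta}=\frac4{\pi^2}\int_0^\infty J_0(\sqrt7t)IK^4t\D t.
\]
The last equality is Parseval's theorem for Hankel transforms, applied to \eqref{eq:W1} and to $\Delta^{-1/2}=\int_0^\infty J_0(rt)J_0(\sqrt7t)Kt\D t$. In view of \eqref{eq:W3} and \eqref{eq:rec}, we obtain
\[
\frac{i}2(M_0+iM_1)-\frac i4[3M_2-M_0-i(3M_3-M_1)]=2(M_1-M_3).
\]
The imaginary and real parts are the two claims.
\end{proof}

\section{Five-step walks and products of elliptic integrals}\label{sec:ell}
Let $R(p)=R_0p^2+R_1p+R_2=(p-p_1)(p_2-p)$ and $c(p)=c_0p^3+c_1p^2+c_2p+c_3$. We need four joint invariants of these binary forms: $D=(p_2-p_1)^2$, the resultant $\rho=c(p_1)c(p_2)$, the discriminant $\delta=(4h_0h_2-h_1^2)/3$ of $c$, and $h=R_1h_1-2R_0h_2-2R_2h_0$. Here
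\[
h_0=c_1^2-3c_0c_2,\qquad h_1=c_1c_2-9c_0c_3,\qquad h_2=c_2^2-3c_1c_3.
\]

\begin{lemma}[Periods of a plane cubic]\label{lm:cubic}
If $D\ne0$, then for small $\kappa$ we have
\begin{equation}\label{eq:cubic}
\sum_{k=0}^\infty\binom{3k}k\kappa^k\Res_{p=p_1}\frac{c^{2k}}{R^{3k+1}}=\frac1{2\pi i}\oint\frac{\D x}{\sqrt{4x^3+Dx^2+2h\kappa x-4\rho\kappa+\delta\kappa^2}}.
\end{equation}
The contour is a small circle about $0$, on which the square root is close to $(p_2-p_1)x$.
\end{lemma}
\begin{proof}
By Lagrange inversion, the left-hand side is a period of $\D p/[2\pi i(R-3z^2)]$ on the cubic $z^3-Rz+\sqrt\kappa\,c=0$. A smooth plane cubic with its residue differential is isomorphic to the Weierstrass curve that has the same Aronhold invariants $C_4,C_6$, with its standard differential \cite{ART,Fisher}. We claim that
\[
C_4=D^2-24h\kappa,\qquad -C_6=D^3-36Dh\kappa-864\rho\kappa+216\delta\kappa^2 .
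\]
By their weights, $C_4$ is a sum of joint invariants of bidegrees $(4,0),(1,2)$ in $(R,c)$, and $C_6$ is a sum of invariants of bidegrees $(6,0),(3,2),(0,4)$. We may change coordinates so that $R=p$. The invariants that are quadratic in $c$ are then spanned by $h=c_1c_2-9c_0c_3$ and $\rho=c_0c_3$, and two special cases fix all the coefficients. If $c_0=c_3=0$, the curve is $Y^2+XY+aY=X^3$ with $a=\kappa c_1c_2$, so $C_4=1-24a$ and $-C_6=1-36a+216a^2$. If $c_1=c_2=0$, it is a Hesse cubic, with $C_4=1+216b$ and $-C_6=1-540b-5832b^2$ for $b=\kappa c_0c_3$. This proves the claim.

The curve on the right of \eqref{eq:cubic} has the same invariants. For $\rho\neq0$, it has multiplicative reduction at $\kappa=0$, so the periods holomorphic at $\kappa=0$ form a line. Both sides equal $1/(p_2-p_1)$ there. The case $\rho=0$ follows by continuity.
\end{proof}

For $s<0$, consider the cubic polynomial in $\eta$
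\begin{equation}\label{eq:G}
G=-4U\eta^3+[1-(s+23)U]\eta^2+4U[4(s-9)U-s+1]\eta+4(s-1)^2U^2.
\end{equation}
Its discriminant is $2^{16}(s-9)^3U^3(U-U_0)^2(U-U_1)(U-U_2)$, where
\[
U_0=\frac{s+7}{64},\qquad U_{1,2}=\frac{s^2+18s-27\pm8s^{3/2}}{(s-9)^3}.
\]
For $s<-7$, the elliptic curve with ordinate $\sqrt G$ has multiplicative reduction at $U=0,U_0,U_1,U_2$. At $U=\infty$, rescaling $\eta$ by $\sqrt U$ shows that its periods are $O(|U|^{-3/4})$, with monodromy eigenvalues $\pm i$.

Let $s\le-7$ and $U<U_0$. The discriminant is then positive, and Descartes' rule of signs shows that the roots of $G$ satisfy $e_1<0<e_2<e_3$. Define
\[
V_s(U)=\frac1\pi\int_{-\infty}^{e_1}\frac{\D\eta}{\sqrt{-G}}=\frac1\pi\int_{e_2}^{e_3}\frac{\D\eta}{\sqrt{-G}},\qquad
\mathcal Q_\pm(U)=\frac1\pi\int_0^\infty\frac{\D v}{\sqrt v\,|U\pm v-U_1|}.
\]
For $\eta<0$, a termwise comparison gives $G\ge|U|(4|\eta|+|s|)(4sU-\eta^2)$, so $|e_1|\ge2\sqrt{sU}$. Since $-G\geq4|U|(e_1-\eta)\eta^2$ for $\eta<e_1$, it follows that
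\begin{equation}\label{eq:bound}
0<V_s(U)\le|s|^{-1/4}|U|^{-3/4}.
\end{equation}

\begin{theorem}[Elliptic representations for $M_0$ and $M_1$]\label{thm:ell}
For $s=-y^2\le-7$, we have
\begin{equation}\label{eq:ell}
M_0(y)=\frac1{\pi\sqrt{9-s}}\int_{-\infty}^{U_0}V_s\mathcal Q_-\D U,\qquad
-5M_1(y)=\frac1{\pi\sqrt{9-s}}\int_{-\infty}^{U_0}V_s\mathcal Q_+\D U.
\end{equation}
\end{theorem}
\begin{proof}
We assume that $y$ is large until the last paragraph.

First, we convert $M_0$ into a triple integral. Averaging over the last step of the walk gives
\[
-M_0=\int_0^4\frac{p_4(x)\D x}{\sqrt{(s+1-x^2)^2-4s}}=\frac1{2\pi i}\oint_{|p|=y}\sum_{k=0}^\infty\frac{W_4(2k)}{X^{k+1}}\frac{\D p}p,\qquad X=\frac{(p-1)(s-p)}p,
\]
with the square root close to $s$. We now invoke the hypergeometric formula \cite{Rogers,CZ}
\[
\sum_{k=0}^\infty\frac{W_4(2k)}{X^{k+1}}=\sum_{k=0}^\infty\binom{3k}k\binom{2k}k^2\frac{(-X^2)^k}{(X-16)^{3k+1}},
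\]
valid for large $|X|$. With $w=s^{3/2}e^{i\theta}$, put
\[
R=p(X-16)=-p^2+(s-15)p-s,\qquad c=w^{1/2}(p-1)^2-w^{-1/2}p(p-s)^2.
\]
The mean of $c^{2k}$ over $\theta$ is $\binom{2k}k[-p(p-1)^2(p-s)^2]^k$. Moreover, $\binom{2k}k=\frac1{2\pi i}\oint\kappa^k\D\kappa/\sqrt{\kappa(\kappa-4)}$. As $c^2/R^3=O(1/s)$ on the contour, we obtain
\[
-M_0=\int_0^{2\pi}\frac{\D\theta}{2\pi}\frac1{(2\pi i)^2}\oint_{|\kappa|=20}\frac{\D\kappa}{\sqrt{\kappa(\kappa-4)}}\oint_{|p|=y}\sum_{k=0}^\infty\binom{3k}k\frac{\kappa^kc^{2k}}{R^{3k+1}}\D p.
\]
The circle $|p|=y$ encloses exactly one root of $R$. In terms of
\[
U(\theta)=\frac{s^2+18s-27+8s^{3/2}\cos\theta}{(s-9)^3},
\]
the invariants in Lemma~\ref{lm:cubic} are
\begin{align*}
D&=(s-9)(s-25),&h&=(s-9)^2[8(s-9)U(\theta)-s+1],\\
\rho&=(s-9)^3[64U(\theta)-s-7],&\delta&=(s-1)^2(s-9)^3U(\theta).
\end{align*}
For $x=(s-9)\xi$, the radicand in \eqref{eq:cubic} becomes $(s-9)^3[\Phi+U(\theta)\kappa\ell]$, where
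\[
\Phi=4\xi^3+(s-25)\xi^2-2(s-1)\kappa\xi+4(s+7)\kappa,\qquad\ell=16(s-9)\xi+(s-1)^2\kappa-256.
\]
Fix a small $\varepsilon>0$. On $|\xi|=\varepsilon|s|$, $|\kappa|\le20$, we have $\Phi+U(\theta)\kappa\ell=s\xi^2[1+O(\varepsilon)]$. Hence \eqref{eq:cubic} persists on this contour for $|\kappa|\le20$, and
\begin{equation}\label{eq:triple}
M_0=\frac{\pm1}{\sqrt{s-9}}\int_0^{2\pi}\frac{\D\theta}{2\pi}\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\D\xi\D\kappa}{\sqrt{\kappa(\kappa-4)[\Phi+U(\theta)\kappa\ell]}}.
\end{equation}

Second, we change variables to $U=-\Phi/(\kappa\ell)$ and $\eta=Z/(\kappa-4)$, where $Z=4\xi+s+7$. Let $\lambda=1/\eta$ and $\ell_0=4(s-9)+(s-1)^2\lambda$. Then
\[
\ell=Z\ell_0,\qquad\Phi=Z(\xi-4)^2+Z\lambda[4(s+7)-2(s-1)\xi].
\]
Thus the equation $(\Phi+U\kappa\ell)/Z=0$ is quadratic in $\xi$:
\[
(\xi-4)^2+2\lambda(2U\ell_0-s+1)(\xi-4)-4(s-9)\lambda+U\ell_0[4+(s+23)\lambda]=0.
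\]
Its discriminant is $4\ell_0\lambda^3G$, and the partial derivative of its left-hand side in $U$ is $\kappa\ell_0$. Since $\D\xi\wedge\D\kappa=Z\D\xi\wedge\D\lambda$, we find that
\[
\frac{\D\xi\wedge\D\kappa}{\sqrt{\kappa(\kappa-4)[\Phi+U(\theta)\kappa\ell]}}=\pm\frac{\D U\wedge\D\eta}{2\sqrt{[U(\theta)-U]G}}.
\]
On the torus in \eqref{eq:triple}, we have $U=-\xi^2(s\kappa^2)^{-1}[1+O(\varepsilon)]$ and $\eta=s(\kappa-4)^{-1}[1+O(\varepsilon)]$. The torus therefore maps with degree $\pm2$ into the product of the annuli $\frac{\varepsilon^2}{800}<|U/s|<\frac{\varepsilon^2}{200}$ and $\frac1{25}<|\eta/s|<\frac1{15}$. On this product, $[U(\theta)-U]G=sU^2\eta^2[1+4\eta/s+O(\varepsilon^2)]$ has a holomorphic square root. So the double contour integral in \eqref{eq:triple} equals
\[
\pm\oint\frac{\D U}{\sqrt{U(\theta)-U}}\oint\frac{\D\eta}{\sqrt G},
\]
taken over circles in the two annuli.

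Third, we expand the $U$-contour. The only finite singularity outside it is $U_0$, and the integrand is $O(|U|^{-5/4})$ at infinity, so the contour wraps around $(-\infty,U_0]$. By the Picard--Lefschetz formula, the jump of the inner integral across this cut is a constant multiple of the vanishing period $V_s$. Another contour deformation shows that the mean of $[U(\theta)-U]^{-1/2}$ over $\theta$ is $\mathcal Q_-(U)$. This gives the first identity in \eqref{eq:ell}, up to a factor independent of $s$.

To find that factor, put $U=sz/64$ and let $y\to\infty$. Rescaling $\eta$ by $s$, we get
\[
y^2V_s\to\frac8{\pi\sqrt z}\int_{\sqrt z/4}^\infty\frac{\D\eta}{\sqrt{(4\eta+1)(\eta^2-z/16)}}=\frac8{\sqrt{2z}}\,{}_2F_1\bigl(\tfrac14,\tfrac34;1;1-z\bigr),
\]
while $y\mathcal Q_-\to8/\sqrt z$. We may use dominated convergence, by \eqref{eq:bound}. The Mellin transform
\begin{equation}\label{eq:Mellin}
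\frac1{\pi\sqrt2}\int_1^\infty{}_2F_1\bigl(\tfrac14,\tfrac34;1;1-z\bigr)\frac{\D z}{z^{1+\nu}}=\frac{\Gamma(\nu+\frac14)\Gamma(\nu+\frac34)}{\pi\sqrt2\,[\Gamma(\nu+1)]^2}=1-\nu\log64+O(\nu^2)
\end{equation}
at $\nu=0$ shows that the right-hand side of the first identity is asymptotic to $y^{-2}$. By \eqref{eq:asy}, the factor is $1$.

Fourth, we identify the right-hand side $N$ of the second identity. Up to constant factors, $\mathcal Q_\pm$ are periods of the curve with ordinate $\sqrt{(v-U)(v-U_1)(v-U_2)}$. The tensor product of the two period local systems has rank 4 on $\mathbb C\smallsetminus\{0,U_0,U_1,U_2\}$. It has no invariants at $\infty$, so its first homology has dimension $12$. At each finite puncture, the invariants have dimension 2. Small circles carrying these invariants span a subspace of dimension 8 in homology, since a relation among them would give a global invariant. The integrals over these circles vanish, because a single-valued function with logarithmic growth is holomorphic. Consequently, the integrals over all twisted cycles, divided by $\sqrt{9-s}$, span a space of dimension at most 4, which is stable under analytic continuation in $s$.

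Both right-hand sides of \eqref{eq:ell} lie in this space. Indeed, they are integrals over loops from $\infty$ around $U_0$, and these loops can be closed because the monodromy at $\infty$ has no eigenvalue 1. By the first identity and Lemma~\ref{lm:mon}, the space is spanned by $M_0,\dots,M_3$. Now $|\I U_1|=8y^{-3}[1+O(y^{-2})]$, so the logarithmic behaviour of $\mathcal Q_+$ gives
\[
\mathcal Q_+=\frac2\pi\Bigl[\log\frac{8|U|}{|\I U_1|}+o(1)\Bigr]\mathcal Q_-=\frac2\pi\Bigl[5\log y+\log\frac z{64}+o(1)\Bigr]\mathcal Q_-,
\]
uniformly for $U\le U_0$. The term $\log(z/64)$ contributes nothing in the limit, by \eqref{eq:Mellin}. Hence $N=\frac{10}\pi M_0\log y+o(y^{-2})$ and $N+5M_1=o(y^{-2})$. Lemma~\ref{lm:mon} forces $N+5M_1=0$.

Finally, the punctures stay distinct for $s<-7$, so \eqref{eq:ell} extends analytically to this range. The bound \eqref{eq:bound} allows us to pass to the limit $s\to-7$.
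\end{proof}

\section{Passage to a Shimura curve}\label{sec:Shimura}
From now on, $s=-7$ and $M_k=M_k(\sqrt7)$. Put $U=-m/16$ and $V(m)=V_{-7}(U)$, so that
\[
G=\tfrac m4\eta^3+(1+m)\eta^2-m(2+m)\eta+m^2.
\]
The points $U_1,U_2$ become the roots $m_*,\overline m_*$ of $Q(m)=16m^2+13m+8$, where $\I m_*>0$. Let $\mathcal P(m)=mQ(m)$, and define
\[
S(m)=\int_0^\infty\frac{V(\mu)\D\mu}{\sqrt{\mu-m}},\qquad m\in\mathbb C\smallsetminus[0,\infty).
\]
After an exchange of integrations, Theorem~\ref{thm:ell} becomes
\begin{equation}\label{eq:Z}
4\pi^2(-5M_1+iM_0)=\int_{-\infty}^\infty\frac{S(m+i0)\D m}{\sqrt{Q(m)}}.
\end{equation}
We write $\omega=\int_0^1(x-x^3)^{-1/2}\D x=[\Gamma(\frac14)]^2/\sqrt{8\pi}$ for the lemniscate constant.

\begin{lemma}[A symmetric square]\label{lm:S}
The function $S$ is a quadratic form in the solutions of
\begin{equation}\label{eq:Elkies}
\mathcal Pu''+\tfrac12\mathcal P'u'+\bigl(\tfrac34m+\tfrac3{16}\bigr)u=0.
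\end{equation}
Its part that is odd in $\sqrt{-m}$ is asymptotic to $-2\sqrt{-m}$ as $m\to0$. As $x\to+\infty$,
\begin{equation}\label{eq:Sinf}
S(-x)=\frac{4\omega^2}\pi x^{-1/4}+\mathrm{const}\cdot x^{-1/2}+\frac{7\pi}{2\omega^2}x^{-3/4}+o(x^{-3/4}).
\end{equation}
\end{lemma}
\begin{proof}
The Picard--Fuchs equation for $V$ has nonnegative exponents at the three roots of $\mathcal P$, and distinct exponents in $\frac34+\frac12\mathbb Z_{\ge0}$ at $\infty$. Fuchs' relation then leaves only $(0,0)$ and $(\frac34,\frac54)$, and excludes apparent singularities. A residue at $\eta=0$ gives $V=1-m/2+O(m^2)$, which fixes the accessory parameter:
\[
\mathcal L_2V:=(\mathcal PV')'+(15m+4)V=0.
\]
The symmetric square of \eqref{eq:Elkies} is $\mathcal L_3=\mathcal P\partial^3+\frac32\mathcal P'\partial^2+(51m+\frac{55}4)\partial+\frac32$. Expanding $\mathcal P(\mu)$ about $m$, one checks that
\[
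\mathcal L_3^{(m)}(\mu-m)^{-1/2}=\tfrac12\mathcal L_2^{(\mu)}(\mu-m)^{-3/2}.
\]
Integration by parts leaves no boundary terms, so $\mathcal L_3S=0$. The behaviour at $0$ follows from $V(0)=1$.

For large $m$, put $\eta=2\sqrt m\,x-\frac43$. Then $G=2m^{5/2}[x^3-x+\frac76m^{-1/2}+O(1/m)]$. At $\epsilon=0$, we have
\[
\frac{\partial}{\partial\epsilon}\oint\frac{\D x}{\sqrt{x^3-x+\epsilon}}=-\frac34\oint\frac{x\D x}{\sqrt{x^3-x}},
\]
and $\int_0^1x(x-x^3)^{-1/2}\D x=\pi/\omega$. It follows that
\[
V(m)=\frac{\sqrt2\omega}\pi m^{-3/4}-\frac{7\sqrt2}{8\omega}m^{-5/4}+O(m^{-7/4}).
\]
Multiplying the two coefficients by the beta values $B(\frac14,\frac14)=2\sqrt2\omega$ and $B(-\frac14,\frac34)=-2\sqrt2\pi/\omega$, we obtain \eqref{eq:Sinf}.
\end{proof}

Let $\mathcal O$ be a maximal order in the rational quaternion algebra of discriminant 14, and let $\mathcal O^1$ be its group of units of norm 1. Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be the image of the elements of positive norm that normalize $\mathcal O$. The reduced norm modulo squares takes the values $1,2,7,14$ on $\Gamma$, and its kernel is $\mathcal O^1/\{\pm1\}$.

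We use the following result of Elkies \cite[\S5.1]{Elkies}. The quotient of the upper half-plane by $\Gamma$ is a sphere. It has a coordinate $m(\tau)$ in which the elliptic points are $\infty$ (of order 4) and $0,m_*,\overline m_*$ (of order 2), and $\tau$ is a ratio of two solutions of \eqref{eq:Elkies}.

Define
\[
F(\tau)=\frac{[m'(\tau)]^2}{\sqrt{m(\tau)}\,Q(m(\tau))}.
\]
This is holomorphic, and its only zeros are simple zeros above $m=0$. For a hyperbolic element $\gamma$ that preserves $F$ in weight 4, put $\Per(\gamma)=|\int_{\tau_0}^{\gamma\tau_0}F(\tau)P(\tau)\D\tau|$. Here $P$ is a quadratic polynomial of discriminant 1 that vanishes at the fixed points of $\gamma$.

\begin{theorem}[Bessel moments as geodesic periods]\label{thm:geo}
The function $F$ is a Hecke eigenform of weight 4 for $\mathcal O^1$, whose Jacquet--Langlands transfer is $f$. At an elliptic point $\tau_4$ of order 4,
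\begin{equation}\label{eq:CM}
(\I\tau_4)^2|F(\tau_4)|=\frac{2\omega^4}{7\pi^2}.
\end{equation}
There are elements $\gamma_5,\gamma_{12}\in\mathcal O^1$, of reduced traces $3$ and $4$, such that
\begin{equation}\label{eq:geo}
M_0=\frac{\sqrt5}{4\pi^2}\Per(\gamma_5),\qquad M_1=-\frac{\sqrt3}{4\pi^2}\Per(\gamma_{12}).
\end{equation}
\end{theorem}
\begin{proof}
We work in the unit disc, with coordinate $z$. Complex conjugation of $m$ is an isometry of the orbifold, so the real $m$-axis is geodesic. Cut the upper half of the $m$-plane along a shortest geodesic from $m_*$ to $\infty$. It opens into a right triangle of area $\pi/4$, with vertices
\[
0,\qquad z_+=\tanh(l_+/2),\qquad z_-=i\tanh(l_-/2).
\]
The legs $[0,z_\pm]$ correspond to $\pm m\ge0$, and the midpoint $z_*$ of the hypotenuse corresponds to $m_*$. The area condition can be written as
\begin{equation}\label{eq:area}
\cosh l_++\cosh l_-=\sinh l_+\sinh l_-=(1+\cosh l_+\cosh l_-)/\sqrt2.
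\end{equation}
In the Klein model, $z_*$ is the point $k_++ik_-$, where $k_\pm=\sinh l_\pm/(\cosh l_++\cosh l_-)=1/\sinh l_\mp$.

The solutions of $\mathcal L_3$ are $P(z)E$, where $\deg P\le2$ and $E=(\D m/\D z)/\sqrt{\mathcal P}$. The factor $E$ is positive on both legs. Under a change of disc coordinate, $P$ transforms as the coefficient of a vector field. In a coordinate centred at $z_*$, both $m$ and $E$ are even. Hence $PE$ is holomorphic at $m_*$ precisely when $P$ is even in that coordinate.

First, we determine the shape of the triangle. Since $S$ is holomorphic at $m_*$ and $\overline m_*$, its polynomial $P_S$ vanishes at the ends of the geodesic through $z_*$ and $-\overline z_*$. The behaviour at $0$ in Lemma~\ref{lm:S} fixes the normalization:
\[
P_S=\frac{\sqrt2}{k_-}(1+2ik_-z-z^2).
\]
Translate by $l_-$ along the imaginary axis, to a coordinate $\zeta$ centred at $z_-$. By \eqref{eq:area}, the constant and quadratic coefficients of $P_S$ then both have modulus
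\[
b=\sqrt2\,(k_-^{-1}\cosh l_--\sinh l_-)=2\sinh l_+.
\]
Let $\varrho=\lim_{\zeta\to0}|\zeta||m|^{1/4}$. In the new coordinate, $E=\pm\zeta^{-1}m^{-1/2}[1+O(1/m)]$. Comparison with \eqref{eq:Sinf} gives $b/\varrho=4\omega^2/\pi$ and $b\varrho=7\pi/(2\omega^2)$. Thus
\[
b^2=14,\qquad\varrho^2=\frac{7\pi^2}{8\omega^4}.
\]
At $\zeta=0$, the differential $F(\D\tau)^2$ is $(\D\zeta)^2$ times a constant of modulus $\varrho^{-2}$. Its hyperbolic norm is therefore $1/(4\varrho^2)$, which is \eqref{eq:CM}. From $\sinh^2l_+=7/2$ and \eqref{eq:area}, we get $k_-^2=2/7$ and $k_+^2=1/7$. The hyperbolic distances consequently satisfy
\[
2\cosh d(z_*,-\overline z_*)=3,\qquad2\cosh d(z_*,\overline z_*)=4,\qquad2\cosh d(0,z_*)=\sqrt7 .
\]
These numbers are the traces of the corresponding products of two half-turns. The first two products have norm class 1, and we take them as $\gamma_5$ and $\gamma_{12}$.

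Second, we identify $F$. A rotation of order 4 has norm class 2, and one such rotation is a product of the half-turns about $0,z_*,-\overline z_*$. So the half-turn about $0$ has class 2, and the half-turn about $z_*$ has class 14. The function $\sqrt m$ changes sign under the generators of class 2, and is fixed by those of class 14. Hence $F$ is invariant under $\mathcal O^1$, and changes sign under the classes 2 and 7. Any other form with these properties, divided by $F$, is a holomorphic function on the sphere. So $F$ is a Hecke eigenform. By \cite{JL}, its transfer is a newform of weight 4 and level 14 with $a_2=-2$ and $a_7=-7$, and this is $f$.

Third, we evaluate \eqref{eq:Z}. We have $P_S=\sqrt7(1-z^2)+2\sqrt2iz$. Put
\[
\Omega_\pm=2\sqrt2\int_{\pm m>0}\frac{|z|E\D m}{\sqrt Q}.
\]
The imaginary part of \eqref{eq:Z} reads $4\pi^2M_0=\Omega_+$. For the real part, we add a vanishing integral, in the manner of \cite{Zhou}. The polynomial $P_*=k_+(1+z^2)+ik_-(1-z^2)-2z$ is odd about $z_*$. So $P_*E/\sqrt Q$ is holomorphic for $\I m>0$, and it is $O(|m|^{-5/4})$ at infinity. Its integral over the real line therefore vanishes. Taking the imaginary part, we get $k_-\int_{\mathbb R}(1-z^2)E\D m/\sqrt Q=\Omega_-/\sqrt2$. Thus
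\[
-20\pi^2M_1=\Bigl(\frac{\sqrt7}{\sqrt2k_-}-1\Bigr)\Omega_-=\frac52\Omega_-.
\]

Last, we move the contours onto the two geodesics. The jump of $S$ across the positive axis is $4\sqrt2i|z|E$. Deforming a loop around this axis onto the image of the segment $[-\overline z_*,z_*]$, we obtain $\Omega_+=|\int_{\overline m_*}^{m_*}S\D m/\sqrt Q|$. The integrand is $\pm FP_S\D\tau$, when $P_S$ is expressed in the coordinate $\tau$, and $P_S$ has discriminant $20$. The segment is half of the closed geodesic of $\gamma_5$. The two halves contribute equally, because the half-turn about $z_*$ fixes $F$ and reverses both $P_S$ and the orientation. Hence $\Omega_+=\sqrt5\Per(\gamma_5)$.

The same argument applies to the polynomial $\sqrt{14}(1+z^2)-2\sqrt2z$, of discriminant $-48$, which vanishes at the ends of the geodesic through $z_*$ and $\overline z_*$. The associated solution of $\mathcal L_3$ is holomorphic off the negative axis, and its jump across that axis is $-4\sqrt2i|z|E$. Hence $\Omega_-=2\sqrt3\Per(\gamma_{12})$, and \eqref{eq:geo} follows.
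\end{proof}

\section{Four central $L$-values}\label{sec:L}
The form $f$ is fixed by all the Atkin--Lehner involutions of level 14. Its functional equation gives
\begin{equation}\label{eq:FE}
L(f,3)=\frac{\pi^2}7L(f,1).
\end{equation}
Put $\alpha=L(f,2)$ and $\beta=2\pi L(f,1)$. We have $\beta>0$, by the Euler product for $L(f,3)$. We also have $\alpha>0$: for $v\geq1/\sqrt{14}$, the nome $q=e^{-2\pi v}$ is less than $1/5$, so $f(iv)>0$ by \eqref{eq:f} and the bound $|a_n|\le2n^2$, and the Fricke involution extends this to all $v>0$. We write $\chi_d$ for the quadratic character of discriminant $d$.

\begin{lemma}[Quadratic twists]\label{lm:tw}
We have
\[
L(f\otimes\chi_5,2)=\frac{4\alpha}{\sqrt5},\qquad L(f\otimes\chi_{-4},2)=\frac{5\beta}{28},\qquad L(f\otimes\chi_{-3},2)=\frac{25\beta}{21\sqrt3}.
\]
\end{lemma}
\begin{proof}
For $r\in\mathbb Q/\mathbb Z$, let $A_r,B_r,C_r$ be the values of $-4\pi^2\int_r^{i\infty}f(z)(z-r)^j\D z$ at $j=0,1,2$. In terms of $L_r(s)=\sum a_ne^{2\pi inr}n^{-s}$, they equal $-2\pi iL_r(1)$, $L_r(2)$ and $iL_r(3)/\pi$. From \eqref{eq:FE} and $a_{2n}=-2a_n$, we find
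\begin{gather*}
(A,B,C)_0=(-i\beta,\alpha,\tfrac{i\beta}{14}),\qquad(A,B,C)_{1/2}=(3i\beta,-2\alpha,-\tfrac{3i\beta}{28}),\\
\I(A,B,C)_{-1/4}=(-3\beta,-\lambda,\tfrac{3\beta}{112}),\qquad\text{where }\lambda=L(f\otimes\chi_{-4},2).
\end{gather*}
For $(c,N)=(0,14)$ and $(\frac12,28)$, the form $f$ is invariant under $z\mapsto c-1/[N(z-c)]$. If $r=c+\rho$, $\sigma=1/(N\rho)$ and $r'=c-\sigma$, this invariance gives
\begin{align*}
A_{r'}&=A_c+N(\rho^2A_r+2\rho B_r+C_r),\\
B_{r'}&=B_c+\sigma A_c+B_r+C_r/\rho,\\
C_{r'}&=C_c+2\sigma B_c+\sigma^2A_c+C_r/(N\rho^2).
\end{align*}
The steps $-\frac12\mapsto\frac17$, $1\mapsto\frac37$ and $-\frac14\mapsto\frac27$ yield
\[
(A,B,C)_{1/7}=(28\alpha+8i\beta,-\alpha+\tfrac{5i\beta}{14},-\tfrac{2\alpha}7+\tfrac{i\beta}{49}),\quad\I A_{3/7}=-2\beta,\quad\I A_{2/7}=7\lambda-\tfrac{13\beta}4.
\]
Since $a_{7n}=-7a_n$, we have $\sum_{j=0}^6A_{j/7}=7i\beta$. As $\I A_{-r}=\I A_r$, it follows that $\I A_{2/7}=-2\beta$, so $\lambda=5\beta/28$.

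The step $-\frac14\mapsto\frac27$ now gives $\I B_{2/7}=0$ and $\I C_{2/7}=\beta/49$. The step $\frac27\mapsto\frac23$ then gives $\I B_{2/3}=-25\beta/42$, and this equals $-\frac{\sqrt3}2L(f\otimes\chi_{-3},2)$.

The step $\frac17\mapsto\frac35$ gives $\R B_{3/5}=-11\alpha/5$. The Hecke relation at 5 reads $\sum_{j=1}^4B_{j/5}=(a_5/5-2)\alpha=-24\alpha/5$. Therefore, $\sqrt5L(f\otimes\chi_5,2)=\sum_{j=1}^4B_{j/5}-4\R B_{3/5}=4\alpha$.
\end{proof}

Let $\psi$ be the Hecke character $(\lambda)\mapsto(\lambda/|\lambda|)^4$ of $\mathbb Q(i)$, and let
\[
\Theta=\frac14\sum_{\lambda\in\mathbb Z[i]}\lambda^4q^{|\lambda|^2}=\sum_{n=1}^\infty b_nq^n=q-4q^2+\cdots,\qquad\vartheta=\sum_{\lambda\in\mathbb Z[i]}q^{|\lambda|^2}.
\]
The form $\Theta$ spans $S_5(\Gamma_0(4),\chi_{-4})$. A comparison of Euler factors shows that the Rankin--Selberg $L$-function is
\[
L(f\times\Theta,s)=(1+7^{7-2s})L(\chi_{-4},2s-7)\sum_{n=1}^\infty a_nb_nn^{-s}.
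\]

\begin{lemma}[A Rankin--Selberg value]\label{lm:RS}
We have $L(f\times\Theta,4)=5\omega^8/(147\pi^3)$.
\end{lemma}
\begin{proof}
Let $\langle\cdot,\cdot\rangle_N$ be the Petersson integral over a fundamental domain for $\Gamma_0(N)$, without division by the volume. With Hecke summation, $\frac12\sum_{c,d}\chi_{-4}(d)/(4cz+d)=\frac\pi4\vartheta(z)$. The analogous series of level 28, with $7\nmid d$, is thus $\frac\pi4[\vartheta(7z)+\frac17\vartheta(z)]$. Unfolding gives
\[
\frac6{(4\pi)^4}L(f\times\Theta,4)=\frac\pi4\bigl\langle f(z)[\vartheta(7z)+\tfrac17\vartheta(z)],\Theta\bigr\rangle_{28}.
\]
We take the trace to level 4. As coset representatives, we use the identity and $\gamma\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ for $0\le j\le6$, where $\gamma=\left(\begin{smallmatrix}1&-2\\4&-7\end{smallmatrix}\right)$. We have $f|_4\gamma=7^{-2}f(z/7)$ and $\vartheta(7z)|_1\gamma=-\frac17\vartheta(z/7)$. Hence $f\vartheta$ has trace zero, while $f(z)\vartheta(7z)$ has trace $f(z)\vartheta(7z)-7^{-2}\mathsf U_7(f\vartheta)$, where $\mathsf U_7$ is the Hecke operator. The coefficient of $q^7$ in $f\vartheta$ is $a_7+4a_6+4a_5+4a_3+8a_2=-111$. So this trace is $\frac{160}{49}\Theta$, and
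\begin{equation}\label{eq:RS}
L(f\times\Theta,4)=\frac5{147}(4\pi)^5\langle\Theta,\Theta\rangle_4 .
\end{equation}

The series $\sum b_n^2n^{-s-4}=\zeta_{\mathbb Q(i)}(s)L(\psi^2,s)/[(1+2^{-s})\zeta(2s)]$ has residue $L(\psi^2,1)/\pi$ at $s=1$. As $\Gamma_0(4)$ has covolume $2\pi$, Rankin's formula gives $(4\pi)^5\langle\Theta,\Theta\rangle_4=48L(\psi^2,1)$.

Let $\partial$ be the Maass--Shimura derivative \cite[\S5]{Zagier}. Termwise differentiation of the Eisenstein series $\frac{\pi^2}3E_2^*$ shows that $4L(\psi^2,1)=-\frac{(4\pi)^3}{24}\cdot\frac{\pi^2}3\partial^3E_2^*(i)$. Ramanujan's differential equations, together with $E_2^*(i)=E_6(i)=0$, give $\partial^3E_2^*(i)=-[E_4(i)]^2/96$. Since $E_4(i)=3\omega^4/\pi^4$, we get $48L(\psi^2,1)=\omega^8/\pi^3$. Substitution in \eqref{eq:RS} completes the proof.
\end{proof}

\section{Proof of the conjecture}\label{sec:end}
Let $\Pi$ be the automorphic representation of $\mathrm{PGL}_2$ attached to $f$, and let $\phi$ be the adelic lift of $F$. At $p=2$ and $p=7$, the local quaternion group acts on $\phi$ by the character $(-1)^{\operatorname{ord}_p\circ\operatorname{Nrd}}$.

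Let $\Bbbk$ be a quadratic field of discriminant $d$ whose ring of integers is embedded in $\mathcal O$. Put $T=\Bbbk^\times/\mathbb Q^\times$, and let $\chi$ be a character of $[T]=T(\mathbb Q)\backslash T(\mathbb A)$ that is unramified at all finite places. For the Tamagawa measure $\D t=\prod_v\D t_v$, of total volume 2, \textit{Waldspurger's formula} \cite[Proposition 7]{Wald}, \cite[Theorem 1.4]{YZZ} takes the form
\begin{equation}\label{eq:Wald}
\Bigl|\int_{[T]}\phi\chi\D t\Bigr|^2=c_0\frac{L^{(14)}(\Pi_\Bbbk\otimes\chi,\frac12)}{L^{(14)}(\chi_d,1)}\,\mathcal I_\infty\mathcal I_2\mathcal I_7\prod_{p\nmid14}\operatorname{vol}(\mathcal O_{\Bbbk,p}^\times/\mathbb Z_p^\times).
\end{equation}
Here $L^{(14)}$ is the Euler product over the primes $p\nmid14$, and $\mathcal I_v$ is the integral over $T(\mathbb Q_v)$ of $\chi_v$ times the normalized matrix coefficient of $\phi$. The volumes are the usual values of the normalized spherical integrals. The constant $c_0>0$ depends only on $\Pi$ and the norm of $\phi$. We may translate $\phi$ by an element of $\mathrm{SL}_2(\mathbb R)$ without changing $c_0$.

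\begin{lemma}[Three toric periods]\label{lm:toric}
There is a constant $c>0$ such that
\begin{align*}
(\I\tau_4)^4|F(\tau_4)|^2&=\frac{16c}\pi L(f\times\Theta,4),\\
[\Per(\gamma_5)]^2&=\frac{16\sqrt5\,c}3L(f,2)L(f\otimes\chi_5,2),\\
[\Per(\gamma_{12})]^2&=\frac{16\sqrt3\,c}3L(f\otimes\chi_{-3},2)L(f\otimes\chi_{-4},2).
\end{align*}
\end{lemma}
\begin{proof}
The half-turn about $\tau_4$ and the elements $\gamma_5,\gamma_{12}$ generate, inside $\mathcal O$, the maximal orders of discriminants $d=-4,5,12$. All three have class number 1. We take for $\chi$, respectively, $\psi^{\pm1}$ (with the sign that cancels the weight of $F$), the trivial character, and the genus character for $12=(-3)(-4)$. The central values $L(\Pi_\Bbbk\otimes\chi,\frac12)$ are then those in the statement.

The prime 7 is inert in all three fields. The prime 2 is inert for $d=5$. For $d=-4$ and $d=12$, it is ramified, and $\chi$ equals $-1$ at the prime above it. In every case, $\phi\chi$ is invariant under $T(\mathbb Q_2)T(\mathbb Q_7)$. Moreover, for $p\mid14$, removing the Euler factors at $p$ multiplies the ratio of $L$-values in \eqref{eq:Wald} by $1-1/p$, whether $p$ is inert or ramified.

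Give each $\mathcal O_{\Bbbk,p}^\times/\mathbb Z_p^\times$ volume 1, choose a Haar measure on $T(\mathbb R)$, and let $\mathcal V$ be the resulting volume of $[T]$. For these measures, $\mathcal I_7=1$, and $\mathcal I_2$ is the ramification index $e$ of 2. After rescaling, \eqref{eq:Wald} becomes
\begin{equation}\label{eq:Wald2}
\Bigl|\frac1{\mathcal V}\int_{[T]}\phi\chi\Bigr|^2=c\,\frac{e\,\mathcal I_\infty}{\mathcal VL(\chi_d,1)}L(\Pi_\Bbbk\otimes\chi,\tfrac12),
\end{equation}
with the same $c$ in all three cases.

For $d=-4$, translate $\phi$ so that it is a weight vector for $T(\mathbb R)$. Then $\phi\chi$ is constant on $[T]$, of modulus $(\I\tau_4)^2|F(\tau_4)|$. We have $e=2$ and $L(\chi_{-4},1)=\pi/4$. Also $\mathcal I_\infty/\mathcal V=2$, which is the order of $\mathbb Z[i]^\times/\{\pm1\}$. This gives the first formula.

For $d>0$, translate $\phi$ so that the base point lies on the axis of $T(\mathbb R)\cong\mathbb R^\times$, and use hyperbolic length $l$ on both components. The matrix coefficient is $\cosh^{-4}(l/2)$ on the identity component, and vanishes on the other one. So $\mathcal I_\infty=8/3$. If $\epsilon$ is the fundamental unit, then $\mathcal V=4\log\epsilon=2\sqrt d\,L(\chi_d,1)$. Thus \eqref{eq:Wald2} reads
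\[
\Bigl|\int_{[T]}\phi\chi\Bigr|^2=\frac{16}3c\,e\sqrt d\,L(\Pi_\Bbbk\otimes\chi,\tfrac12).
\]
For $d=5$, the unit $\epsilon$ has norm $-1$. The integral runs once over the closed geodesic of $\epsilon^2$, which has trace 3, so its modulus is $\Per(\gamma_5)$. For $d=12$, the unit $\epsilon=2+\sqrt3$ has norm 1, and the integral runs over two circles, one of which is the closed geodesic of $\gamma_{12}$. A uniformizer at 2 exchanges the circles, since $1+\sqrt3$ has norm $-2$. They therefore contribute equally, and the modulus is $2\Per(\gamma_{12})$. The remaining two formulae follow.
\end{proof}

\begin{theorem}[Periods at $\varphi=-1/7$]\label{thm:main}
The conjecture \eqref{eq:conj} is true:
\[
M_0(\sqrt7)=M_2(\sqrt7)=\frac{L(f,2)}{\pi^2},\qquad M_1(\sqrt7)=-\frac{5L(f,1)}{14\pi},\qquad M_3(\sqrt7)=-\frac{9L(f,1)}{14\pi}.
\]
In particular, we have
\begin{gather*}
\frac{\varpi_0(-1/7)}7=\int_0^5\frac{p_5(x)\D x}{x^2+7}=\frac{L(f,2)}{\pi^2},\\
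\int_0^\infty J_0(\sqrt7t)[I_0(t)]^2[K_0(t)]^3t\D t=\frac{L(f,2)}2,\\
\int_0^\infty J_0(\sqrt7t)I_0(t)[K_0(t)]^4t\D t=L(f,3).
\end{gather*}
\end{theorem}
\begin{proof}
Insert \eqref{eq:CM} and Lemma~\ref{lm:RS} into the first formula of Lemma~\ref{lm:toric}. The powers of $\omega$ and $\pi$ cancel, leaving
\[
c=\frac\pi{16}\cdot\frac{4\omega^8}{49\pi^4}\cdot\frac{147\pi^3}{5\omega^8}=\frac3{20}.
\]
The other two formulae, together with Lemma~\ref{lm:tw} and $\alpha,\beta>0$, now give
\[
\Per(\gamma_5)=\frac{4\alpha}{\sqrt5},\qquad\Per(\gamma_{12})=\frac{5\beta}{7\sqrt3}.
\]
By \eqref{eq:geo}, we have $M_0=\alpha/\pi^2$ and $M_1=-5\beta/(28\pi^2)$. Theorem~\ref{thm:lin} supplies $M_2$ and $M_3$. The two Feynman integrals follow from \eqref{eq:W2}, \eqref{eq:W3} and \eqref{eq:FE}.
\end{proof}

We close with two comments on the scope of this result. First, the passage from $F$ to $f$ is automorphic, so our proof does not construct an algebraic correspondence between the Hulek--Verrill threefold and a Kuga--Sato variety of level 14. Second, \cite{CDES} also predicts $L$-value formulae of level 34 at the attractor points $\varphi=33\pm8\sqrt{17}$. The singular fibres of \eqref{eq:G} remain distinct at those parameters, and we do not prove those formulae.

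\end{document}
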